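\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mF}{\mathcal F}
\newcommand{\mR}{\mathcal R}
\newcommand{\dd}{\mathsf d}
\newcommand{\ff}{\mathsf f}
\newcommand{\W}{\mathsf W}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\par}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}

\title{Piecewise deterministic approximation of stochastic gene networks,\\ uniformly in the rate constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

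\begin{document}
\maketitle

\begin{abstract}
Piecewise deterministic processes (PDP) are known to approximate stochastic gene networks in several prescribed scaling regimes. We prove that no scaling is needed. If the abundant species move by steps of size at most $\epsilon$, treating them as continuous changes the law of the trajectory by $O(\sqrt\epsilon)$, over any period in which they are turned over a bounded number of times. The constant does not depend on promoter switching rates, RNA lifetimes or burst durations, and the exponent is optimal. For networks with finitely many discrete states, we deduce a simulation algorithm whose cost is independent of the rate constants and of the molecule numbers. We also determine all scaling limits with bounded turnover, for any number of time scales. Each is an explicit PDP built from switching, jumps, averaging and singular switching.
\end{abstract}

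\section{Introduction}

The randomness of gene expression is produced on many scales at once. A promoter may change state within seconds or within hours. RNA molecules are few and often short-lived, while proteins are numerous and are made in bursts \citep{kepler,cai}. The usual model is a Markov jump process. It can be simulated exactly \citep{gillespie}, but every reaction event must then be computed.

Hybrid models keep the rare species discrete and let the abundant ones follow differential equations. They are piecewise deterministic processes (PDP) in the sense of \citet{davis}. Such reductions were proposed for gene networks by \citet{cdr}, and \citet{cdmr} proved convergence in four regimes:
\begin{itemize}
\item switching, at finite rates, between several vector fields;
\item the same dynamics with macroscopic jumps of the concentrations;
\item averaging over one fast, uniformly mixing discrete variable;
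\item singular switching, where a short-lived state drives a fast motion which becomes a jump in the limit.
\end{itemize}

The theory has since grown in several directions. Following \citet{ball}, \citet{kk} treat general power-law scalings, under conditions on the fast subsystems which have to be verified for each model; see also \citet{enger}. Bursting limits are studied by \citet{chenjia}, and fluctuations by \citet{kkp} and \citet{huguet}. Error bounds for hybrid models are given by \citet{jahnke} and \citet{ganguly}. Multiscale algorithms rely on a fixed or adaptive partition of the reactions into fast and slow ones \citep{cao,elv,hepp}.

To our knowledge, all the available error bounds either deteriorate when the discrete reactions become fast, or assume a prescribed separation of scales. The difficulty is caused by feedback. If a switching rate of size $k$ depends on a concentration, Gronwall's lemma gives a factor $e^{CkT}$. Averaging removes this factor only after the fast and slow reactions have been identified. An actual network comes with a list of constants, and these need not fall into separated groups.

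In this paper we remove the scaling assumptions. We measure the length of a trajectory by its \emph{turnover}: the elapsed time plus a bound on the gross flux through the abundant species and their RNA precursors, in concentration units. Pure promoter transitions do not contribute to it, however fast they are. The results are as follows.
\begin{itemize}
\item \emph{Uniform approximation} (Theorem \ref{thm:hybrid}). Up to turnover $S$, a network and its hybrid reduction are at Wasserstein distance at most $2\theta e^{\theta S}\sqrt{\epsilon S}$, where $\epsilon$ is the largest step replaced by a drift. The explicit constant $\theta$ does not involve the sizes of the rate constants.
\item \emph{Simulation} (Theorem \ref{thm:scheme}). One scheme reaches accuracy $\eta$ in $O(\eta^{-2})$ steps for all rate constants and all system sizes.
\item \emph{Classification} (Theorem \ref{thm:limits}). Every sequence of networks with tight turnover has a subsequence converging to an explicit PDP. The four mechanisms above, suitably combined, produce all the limits. No ergodicity assumption is made.
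\end{itemize}
The first result allows unbounded RNA numbers. The other two are proved when the discrete variable takes finitely many values, as the fast variable does in \citet{cdmr}. Throughout, the logarithms of the switching rates are Lipschitz functions of the concentrations; Remark \ref{rem:sharp} shows that a condition of this kind is needed.

All three results follow from one stability estimate, Theorem \ref{thm:stab}. Its proof charges the effect of each promoter transition to the excursion which that transition starts. Excursions from a given state are disjoint in time. Their total cost is therefore controlled by the turnover, whatever their number.

Some ingredients have well-known antecedents. For a finite Markov chain without continuous variables, \citet{ocinneide} showed that small relative changes of the rates have a small effect on the stationary law; see also \citet{thiede}. Theorem \ref{thm:stab} is a counterpart for trajectories, with feedback. The hierarchy of time scales of a finite chain is described by \citet{landim} and \citet{fk}. Changing time according to the variation of a process is an idea of \citet{kurtz91}, and we compare paths as parametrized curves, as in \citet{whitt}. Our scheme is in the spirit of the asymptotic preserving schemes of \citet{brehier}, which concern one small parameter.

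Section 2 introduces the processes, the stability estimate and the network model. Sections 3, 4 and 5 treat the three results in turn. The stability estimate is proved in the appendix.

\section{Piecewise deterministic processes and their perturbations}

We use one class of processes which contains the networks, their reductions and their limits.

\bigskip
\noindent\textbf{Standard conditions.}
Let $K$ and $J$ be disjoint finite sets. The elements of $K$ are the joint configurations of the discrete species with bounded copy numbers; we call them DNA states. The elements of $J$ are discrete species with unbounded numbers, such as RNAs. The state is $(x,X)$, where $x\in\R^d$, $X\in\N^{K\cup J}$ and $\sum_{i\in K}X_i=1$. The current DNA state is the $\nu\in K$ with $X_\nu=1$. A \emph{system} is given by the following data, for each $i\in K\cup J$.
\begin{enumerate}
\item A vector field $F_i$ on $\R^d$. We set $F(x,X)=\sum_iX_iF_i(x)$.
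\item A finite set $\mR_i$ of reactions. A reaction $r\in\mR_i$ fires at rate $X_i\lambda_r(x)$ and adds $(\gamma_r^C,\gamma_r^D)$ to the state. We require $\gamma_r^D+e_i\ge0$, where $e_i$ is the $i$-th basis vector.
\end{enumerate}
If $i\in K$, the reaction replaces the DNA state $\nu_r=i$ by a state $\nu_r'$, and it is called \emph{switching} when $\nu_r'\ne\nu_r$. If $i\in J$, the DNA state is unchanged. Reactions with no effect are discarded. The generator is
\[
\mA f(x,X)=\sum_{i}X_i\Big(F_i(x)\cdot\nabla_xf(x,X)+\sum_{r\in\mR_i}\lambda_r(x)\big[f(x+\gamma_r^C,X+\gamma_r^D)-f(x,X)\big]\Big).
\]
Given weights $b_j>0$, $j\in J$, the size of a reaction is
\[
w_r=|\gamma_r^C|+\sum_{j\in J}b_j|\gamma_{r,j}^D|.
\]

\begin{Hypothesis}\label{hyp}
There are weights $b_j$, constants $L,\kappa\ge1$ and numbers $a_i>0$, with $a_i\ge1$ for $i\in K$, such that for all $i$, $x$ and $x'$:
\begin{itemize}
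\item[H1.] $|F_i(x)|+\sum_{r\in\mR_i}w_r\lambda_r(x)\le a_i$;
\item[H2.] $|F_i(x)-F_i(x')|+\sum_{r\in\mR_i}w_r|\lambda_r(x)-\lambda_r(x')|\le La_i|x-x'|$;
\item[H3.] for every switching reaction, $\lambda_r$ is positive and bounded, and $\log\lambda_r$ is $L$-Lipschitz;
\item[H4.] if $i\in J$, then $a_i+\kappa\sum_{r\in\mR_i}\lambda_r(x)\sum_{j\in J}b_j\gamma^D_{r,j}\le0$.
\end{itemize}
\end{Hypothesis}

The total jump rate is then at most linear in $X$, so there is no explosion. The \emph{turnover} and its passage times are
\[
A(t)=\int_0^t\sum_ia_iX_i(t')\,dt',\qquad \tau_S=\inf\{t:A(t)=S\}\le S.
\]

\begin{Remark}
The bound on $\lambda_r$ in H3 enters none of our estimates. Condition H4 implies that one molecule of type $j$ and its descendants add on average at most $\kappa b_j$ to the turnover. If $J=\emptyset$, it is void and we take $\kappa=1$.
\end{Remark}

\bigskip
\noindent\textbf{Distance between trajectories.}
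A curve is a continuous map from $[0,1]$ to $\R^d$. The Fr\'echet distance is
\[
\dd(\omega,\omega')=\inf_{\varphi,\varphi'}\ \sup_{[0,1]}|\omega\circ\varphi-\omega'\circ\varphi'|,
\]
where $\varphi,\varphi'$ range over the continuous nondecreasing maps of $[0,1]$ onto itself. Curves at distance zero are identified, and the resulting metric space is separable. If $x$ is a c\`adl\`ag path with finitely many jumps, $[x]_t$ is the curve traced by $x$ on $[0,t]$, each jump being filled by a segment. Concatenation is written $\oplus$. The following properties are immediate.
\begin{itemize}
\item[C1.] $\dd([x]_t,[y]_t)\le\sup_{[0,t]}|x-y|$.
\item[C2.] Prolonging a curve by a piece of length $l$ moves it by at most $l$.
\item[C3.] The endpoints of $\omega$ and $\omega'$ are within $\dd(\omega,\omega')$ of each other, and
\[
\dd(\omega\oplus\eta,\omega'\oplus\eta')\le\max\big(\dd(\omega,\omega'),\dd(\eta,\eta')\big).
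\]
\end{itemize}
For random curves, let $\W(\omega,\omega')$ be the supremum of $|\E\Phi(\omega)-\E\Phi(\omega')|$ over all $1$-Lipschitz $\Phi$ with values in $[0,1]$. This distance metrizes convergence in law. By the Kantorovich--Rubinstein theorem, it equals the infimum of $\E[\dd(\omega,\omega')\wedge1]$ over all couplings \citep[Chapter 11]{dudley}.

\bigskip
\noindent\textbf{Perturbed processes.}
Fix a system and a state $(x_0,X_0)$. A \emph{perturbed process with defect $\xi$} is an adapted c\`adl\`ag process $(x,X)$, with finitely many jumps on bounded intervals, such that
\begin{equation}\label{eq:pert}
\begin{aligned}
x(t)&=x_0+\int_0^tF(x(t'),X(t'))\,dt'+\sum_r\gamma_r^CY_r(t)+\xi(t),\\
X(t)&=X_0+\sum_r\gamma_r^DY_r(t).
\end{aligned}
\end{equation}
Here the $Y_r$ are counting processes without common jumps, and $Y_r$ has intensity $X_i(t-)\lambda_r(x(t-))$ for $r\in\mR_i$. The defect is any adapted process; $(x,X)$ need not be Markov. For $\xi=0$ we obtain the PDP with generator $\mA$, which we denote by $(z,Z)$.

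\begin{Theorem}\label{thm:stab}
Assume Hypothesis \ref{hyp} and set $\theta=76\,\kappa L|K|$. For every perturbed process and every $S>0$,
\[
\W\big([x]_{\tau_S},[z]_{\tau_S}\big)\le\theta e^{\theta S}\,\E\sup_{t\le\tau_S}|\xi(t)|,
\]
where each process is stopped when its own turnover reaches $S$.
\end{Theorem}

The proof is in the appendix.

\bigskip
\noindent\textbf{Markov jump model for gene networks.}
In a \emph{network}, the first coordinate $x^0$ is time and the others are the concentrations of the abundant species. Thus $F_\nu=e_0$, the unit vector in the time direction, for $\nu\in K$, and $F_j=0$ for $j\in J$. Jumps do not change $x^0$, and $x^0(0)=0$. Reactions involving only abundant species are listed in every $\mR_\nu$. The rates are
\[
\lambda_r(x)=k_r\,\ell_r(x),
\]
where $k_r>0$ is arbitrary and $\ell_r$ is an $L$-Lipschitz function of the concentrations with values in $[0,1]$. For switching reactions we also assume that $\log\ell_r$ is $L$-Lipschitz. With
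\begin{equation}\label{eq:a}
a_i=\mathbf 1_{i\in K}+\sum_{r\in\mR_i}k_rw_r,
\end{equation}
conditions H1--H3 hold with the same $L$ for all values of $k_r$ and $\gamma_r^C$. If $J\neq\emptyset$, we assume H4.

\begin{Remark}\label{rem:model}
Mass-action and Hill rates have this form once they are modified outside a compact box of positive concentrations. The results then apply until the exit from the box. A protein which binds to DNA should be measured by its total amount, free and bound. Binding and unbinding then have $w_r=0$ and do not contribute to the turnover. Slow discrete species may be included among the coordinates of $x$, with jumps of size one. The time spent in a DNA state can be recorded by one more coordinate with unit drift in that state.
\end{Remark}

\section{Uniform hybrid approximation}

In this section the rate constants are arbitrary. Choose $\epsilon>0$ and a set $\mC$ of reactions with $|\gamma_r^C|\le\epsilon$ for $r\in\mC$. If concentrations are measured in units of $N$ molecules, $\epsilon$ is of order $1/N$.

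The \emph{hybrid reduction} is the following system. For each $r\in\mC\cap\mR_i$, we add $\lambda_r\gamma_r^C$ to $F_i$ and replace $\gamma_r^C$ by $0$. The effect of $r$ on the discrete species is kept. The reduction satisfies Hypothesis \ref{hyp} with the same constants and the same $a_i$.

\begin{Theorem}\label{thm:hybrid}
Let $(x,X)$ be a network, or any system satisfying Hypothesis \ref{hyp}, and let $(z,Z)$ be its hybrid reduction with the same initial state. Then, for all $S>0$,
\[
\W\big([x]_{\tau_S},[z]_{\tau_S}\big)\le2\theta e^{\theta S}\sqrt{\epsilon S},\qquad\theta=76\,\kappa L|K|.
\]
\end{Theorem}

\noindent{\bf Proof:}
The process $(x,X)$ is a perturbed process for the reduced system. Its defect is the martingale
\[
\xi(t)=\sum_i\sum_{r\in\mC\cap\mR_i}\gamma_r^C\Big(Y_r(t)-\int_0^tX_i\lambda_r(x)\,dt'\Big).
\]
Since $|\gamma_r^C|^2\le\epsilon w_r$, condition H1 gives $\E|\xi(\tau_S)|^2\le\epsilon\,\E A(\tau_S)=\epsilon S$. By Doob's inequality, $\E\sup_{t\le\tau_S}|\xi|\le2\sqrt{\epsilon S}$. Theorem \ref{thm:stab} concludes. $\square$

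\medskip
Suppose that $J=\emptyset$ and $a_\nu\le M$ for all $\nu$. We may then take $a_\nu=M$, so that $\tau_{MT}=T$. The theorem compares the two processes on $[0,T]$, endpoints included, with an error $O(\sqrt\epsilon)$ for all switching rates. When there are bursts, some $a_i$ are large but are active only briefly. The next statement covers this case. We write $\Var(x;I)$ for the total variation of $x$ on $I$.

\begin{Corollary}\label{cor:real}
For a network and its reduction, and all $T,S>0$,
\[
\inf\ \E\int_0^T|x(t)-z(t)|\wedge1\,dt\le2\theta(T+2S)e^{\theta S}\sqrt{\epsilon S}+T\,\P(\Omega_S^c),
\]
where the infimum is over couplings and $\Omega_S=\{A(T+1)\le S,\ \Var(x;[0,T+1])\le S\}$ refers to the network. Moreover, $\P(\Omega_S^c)\le2\,\E A(T+1)/S$. In particular, the error tends to zero with $\epsilon$, uniformly over all networks with given $\theta$ and a given bound on the mean turnover.
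\end{Corollary}

\noindent{\bf Proof:}
Let $\delta=\dd([x]_{\tau_S},[z]_{\tau_S})$, and suppose that $\Omega_S$ occurs and $\delta<1$. The first curve reaches time $T+1$, so the second reaches time $T$. For $t\le T$, the point $z(t)$ is within $\delta$ of a point of the first curve, whose time coordinate lies in $[t-\delta,t+\delta]$. Hence
\[
|x(t)-z(t)|\le\delta+\Var(x;[t-\delta,t+\delta]\cap[0,T+1]).
\]
The integral over $[0,T]$ is at most $(T+2S)\delta$. If $\delta\ge1$ or $\Omega_S$ fails, we bound the truncated integral by $T$. Theorem \ref{thm:hybrid} gives the first claim. The second follows from Markov's inequality, since $\E\Var(x;[0,T+1])\le\E A(T+1)$ by H1. $\square$

\begin{Remark}
Consider the standard promoter--RNA--protein model, with any number of genes and any promoter kinetics satisfying H3. RNA $j$ is transcribed at rate $k^{\rm tr}_{j,\nu}$. Each molecule is translated at rate $k^{\rm tl}_j$ and degraded at rate $k^{\rm deg}_j$. Take for $b_j$ the mean burst size in concentration units, $b_j=k_j^{\rm tl}/(Nk_j^{\rm deg})$. Then $a_j=2k_j^{\rm deg}b_j$, and H4 holds with $\kappa=2$ for all parameter values. If the reactions among proteins contribute at most $M$ to each $a_\nu$, then
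\[
\E A(T)\le\Big(1+M+3\sum_j\max_\nu k^{\rm tr}_{j,\nu}b_j\Big)T+2\sum_jb_jX_j(0).
\]
Only the mean protein production rates $k^{\rm tr}_{j,\nu}b_j$ and the initial RNA content appear. The approximation is thus uniform in the promoter rates, the RNA lifetimes and the RNA abundances.
\end{Remark}

\begin{Remark}\label{rem:sharp}
The exponent $1/2$ is optimal: for one reaction with step $\epsilon$ and rate $1/\epsilon$, the endpoints already differ by order $\sqrt\epsilon$.

Condition H3 cannot be replaced by a Lipschitz condition on $\ell_r$. Let a concentration $x^1$ start at $1$ and jump by $\pm1/N$, each at rate $N$. Let the DNA state switch at rate $N\min(1,|x^1-1|)$ and thereby start the production of another species. The reduction never switches. The network switches within a time tending to zero, because $|x^1(t)-1|$ is of order $\sqrt{t/N}$.
\end{Remark}

\section{Simulation without separation of time scales}

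From now on $J=\emptyset$. We write the state as $(x,\nu)$ and abbreviate $\gamma_r^C$ to $\gamma_r$.

Dividing $F_\nu$ and the rates of $\mR_\nu$ by $a_\nu$ is a change of time. It leaves the curve $[x]_{\tau_S}$ and the constant $L$ unchanged. We make this change, so that $a_\nu=1$ and $\tau_S=S$. Physical time is still recorded by $x^0$, which now has speed $1/a_\nu$, with $a_\nu$ given by \eqref{eq:a}.

Fix $h>0$ and let $\mC=\{r:|\gamma_r|\le2h\}$. Define
\[
F^h_\nu=F_\nu+\sum_{r\in\mC\cap\mR_\nu}\lambda_r\gamma_r,\qquad
Q_{\nu\mu}(x)=\sum_{r\in\mC:\ \nu_r=\nu,\ \nu_r'=\mu}\lambda_r(x)\quad(\mu\ne\nu),
\]
and choose the diagonal of $Q(x)$ so that its rows sum to zero. One step of the scheme, from $(x,\nu)$, is as follows.
\begin{enumerate}
\item Draw $\mu$ from row $\nu$ of the stochastic matrix $(I-hQ(x))^{-1}$.
\item With probability $1/2$, go to $(x+2hF_\mu^h(x),\mu)$. For each $r\in\mR_\mu\setminus\mC$, with probability $h\lambda_r(x)$, go to $(x+\gamma_r,\nu_r')$. With the remaining probability, go to $(x,\mu)$.
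\end{enumerate}
This is well defined, because H1 gives $\sum_{r\in\mR_\mu\setminus\mC}h\lambda_r\le1/2$. Let $\omega^h$ be the polygon formed by the first $\lceil S/h\rceil$ steps.

\begin{Theorem}\label{thm:scheme}
For every network with $J=\emptyset$ and all $0<h\le S$,
\[
\W\big([x]_{\tau_S},\omega^h\big)\le6\theta e^{\theta S}\sqrt{hS},\qquad\theta=76L|K|.
\]
\end{Theorem}

Each step requires one evaluation of the rates and one linear system of size $|K|$. For given $S$, $L$ and $|K|$, accuracy $\eta$ therefore costs $O(\eta^{-2})$ steps, whatever the rate constants and the molecule numbers. The fast discrete reactions never have to be identified.

\medskip
\noindent{\bf Proof:}
Let $z$ be the hybrid reduction associated with $\mC$. By Theorem \ref{thm:hybrid},
\[
\W([x]_S,[z]_S)\le2\theta e^{\theta S}\sqrt{2hS}.
\]

\step{Step 1: Embedding in continuous time.}
Take a Poisson process of rate $1/h$, with points $T_1<T_2<\cdots$. We define a process $(\hat x,\hat\nu)$. Between these points, $\hat x$ is constant and $\hat\nu$ evolves with generator $Q(\hat x)$. At each point we apply part 2 of the scheme. Since
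\[
\int_0^\infty h^{-1}e^{-t/h}e^{tQ}\,dt=(I-hQ)^{-1},
\]
the states at times $T_1,T_2,\dots$ have the law of the scheme.

Each reaction of the reduced system fires with its correct intensity. So $(\hat x,\hat\nu)$ is a perturbed process for that system, and its defect is the compensated sum of the moves $2hF_\mu^h$. These moves have size at most $2h$ and rate $1/(2h)$. Hence $\E|\xi(S)|^2\le2hS$. Doob's inequality and Theorem \ref{thm:stab} give
\[
\W([\hat x]_S,[z]_S)\le2\theta e^{\theta S}\sqrt{2hS}.
\]

\step{Step 2: Conclusion.}
Let $m=\lceil S/h\rceil$, so that $\omega^h$ has the law of $[\hat x]_{T_m}$. By H1, the compensator of the variation of $\hat x$ grows at speed at most one. Property C2 then gives
\[
\E\,\dd([\hat x]_{T_m},[\hat x]_S)\le\E|T_m-S|\le h+h\sqrt m\le3\sqrt{hS}.
\]
We add the three bounds and use $4\sqrt2\,\theta e^{\theta S}+3\le6\theta e^{\theta S}$. $\square$

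\section{Averaging and singular switching: the general limit}

We now consider a sequence of networks with $J=\emptyset$, indexed by $n$. They share the dimension $d$, the set $K$, the states $\nu_r,\nu_r'$ of the reactions, and the constant $L$. We assume that:
\begin{itemize}
\item $\ell_r^n\ge1/L$ for the switching reactions;
\item the jumps $\gamma_r^n$ are bounded;
\item the initial states converge to $(x_0,\nu_0)$.
\end{itemize}
The constants $k_r^n>0$ are arbitrary. As in Section 4 we change time, which replaces $k_r^n$ by $\hat k_r^n=k_r^n/a^n_{\nu_r}$. Note that $\hat k_r^n|\gamma_r^n|\le1$.

Along a subsequence, $\ell_r^n\to\ell_r$ locally uniformly, and
\begin{equation}\label{eq:sub}
1/a_\nu^n\to\alpha_\nu,\qquad\gamma_r^n\to\gamma_r,\qquad\hat k_r^n\gamma_r^n\to v_r.
\end{equation}
Let $\mC=\{r:\gamma_r=0\}$. For $r\notin\mC$, the constants $\hat k_r^n$ have a finite limit $\hat k_r$. The limiting drift in state $\nu$ is
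\[
F^\infty_\nu(x)=\alpha_\nu e_0+\sum_{r\in\mC\cap\mR_\nu}\ell_r(x)v_r.
\]

The reactions of $\mC$ define generators $Q^n(x)$ on $K$, whose entries may diverge at any number of different speeds. To describe their limit, call \emph{forest} a set $\ff$ of switching reactions of $\mC$ with no cycle and with at most one reaction leaving each state. The empty set is a forest. Following $\ff$ from $\nu$ leads to a state with no outgoing reaction, denoted by $\ff(\nu)$. Write $\lambda_\ff=\prod_{r\in\ff}\lambda_r$, and similarly $\hat k_\ff$ and $\ell_\ff$. The matrix forest theorem \citep{chebotarev} states that
\begin{equation}\label{eq:forest}
(I-hQ)^{-1}_{\nu\mu}=\frac{\sum_{\ff:\ \ff(\nu)=\mu}h^{|\ff|}\lambda_\ff}{\sum_\ff h^{|\ff|}\lambda_\ff}.
\end{equation}
We extract a last subsequence, along which
\begin{equation}\label{eq:sub2}
\hat k^n_\ff\big/\max_{\ff'}\hat k^n_{\ff'}\to p_\ff\in[0,1]\quad\text{for every forest }\ff.
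\end{equation}
Let $q=\min\{|\ff|:p_\ff>0\}$, and set
\[
D_m(x)=\sum_{|\ff|=m}p_\ff\,\ell_\ff(x),\qquad
D_m^{\nu\mu}(x)=\sum_{|\ff|=m,\ \ff(\nu)=\mu}p_\ff\,\ell_\ff(x),\qquad
(R_0)_{\nu\mu}=\frac{D_q^{\nu\mu}}{D_q}.
\]
The matrix $R_0(x)$ is stochastic, and its zero entries do not depend on $x$. We call its recurrent classes \emph{clusters}. For clusters $c\neq c'$, define
\begin{equation}\label{eq:char}
\Pi_{c\mu}=\mathbf 1_{\mu\in c}\,(R_0)_{\mu\mu},\qquad
P_{\nu c}=\sum_{\mu\in c}(R_0)_{\nu\mu},\qquad
\bar Q_{cc'}=\frac1{D_q}\sum_{\nu,\mu}\Pi_{c\nu}D_{q+1}^{\nu\mu}P_{\mu c'},
\end{equation}
and let the rows of $\bar Q$ sum to zero. These functions are obtained from the switching factors $\ell_r$ by products, quotients and sums with nonnegative coefficients. Each function in \eqref{eq:char} is therefore either identically zero or has a bounded Lipschitz logarithm.

\begin{Proposition}\label{prop:res}
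The matrices $\Pi$ and $P$ are stochastic. Row $c$ of $\Pi$ has support $c$, and $P_{\nu c}=1$ for $\nu\in c$. For every $h>0$, locally uniformly in $x$,
\[
(I-hQ^n(x))^{-1}\longrightarrow P(x)\,(I-h\bar Q(x))^{-1}\,\Pi(x).
\]
\end{Proposition}

\noindent{\bf Proof:}
By \eqref{eq:forest} and \eqref{eq:sub2}, the left side converges locally uniformly to the stochastic matrix
\[
(R_h)_{\nu\mu}=\frac{\sum_{m\ge q}h^mD_m^{\nu\mu}}{\sum_{m\ge q}h^mD_m},
\]
which tends to $R_0$ as $h\to0$. The resolvent identity passes to the limit:
\begin{equation}\label{eq:resid}
hR_h-h'R_{h'}=(h-h')R_hR_{h'}=(h-h')R_{h'}R_h.
\end{equation}
Letting $h'\to0$ gives $R_h=R_hR_0=R_0R_h$, and then $R_0^2=R_0$.

Thus $R_0$ is the limit of its own powers. Its entry $(\nu,\mu)$ vanishes if $\mu$ is transient. For $\mu\in c$, it is the probability of absorption in $c$ from $\nu$, multiplied by the stationary mass of $\mu$ in $c$. This proves the claims on $\Pi$ and $P$, and shows that $R_0=P\Pi$ and $\Pi P=I$.

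Set $\bar R_h=\Pi R_hP$. Then $R_h=R_0R_hR_0=P\bar R_h\Pi$, and $\bar R_h$ also satisfies \eqref{eq:resid}. It is stochastic, and $\bar R_0=I$. In an off-diagonal entry of $\bar R_h$, the contribution of $m=q$ to the numerator vanishes. Hence $\bar R_h=I+h\bar Q+O(h^2)$. Differentiating \eqref{eq:resid} for $\bar R$ at $h'=0$ gives $\bar R_h(I-h\bar Q)=I$. $\square$

\medskip
So $\Pi_c$ is the equilibrium within the cluster $c$, and $P_\nu$ is the law of the cluster reached instantaneously from $\nu$. Define the \emph{averaged system} $(\bar z,\bar c)$, whose DNA states are the clusters, by the following characteristics in cluster $c$:
\begin{itemize}
\item the vector field $\bar F_c=\sum_\nu\Pi_{c\nu}F^\infty_\nu$;
\item transitions $(x,c)\to(x,c')$ at rate $\bar Q_{cc'}(x)$;
\item for $r\notin\mC$ with $\nu_r\in c$, transitions $(x,c)\to(x+\gamma_r,c')$ at rate
\[
\bar\lambda_{r,c'}(x)=\Pi_{c\nu_r}(x)\,\hat k_r\ell_r(x)\,P_{\nu_r'c'}(x+\gamma_r).
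\]
\end{itemize}
It starts at $x_0$, in a cluster drawn from $P_{\nu_0}(x_0)$. A transition of the last type can change the cluster only if $r$ is switching. Hence every rate at which the cluster changes is identically zero or has a bounded Lipschitz logarithm. The nonzero rates define a directed graph on the clusters.

The time component of $\bar F_c$ is $\bar\alpha_c=\sum_\nu\Pi_{c\nu}\alpha_\nu$. Either it is bounded below by a positive constant, and we call $c$ \emph{slow}, or it vanishes identically, and we call $c$ \emph{bursting}. Bursting clusters move the concentrations in zero physical time. Let $\mathsf Tf(x,c)$ be the expected value of $f$ at the first time the averaged system, started at $(x,c)$, is in a slow cluster. In particular $\mathsf Tf=f$ on slow clusters.

\begin{Theorem}\label{thm:limits}
Along any subsequence for which the limits above exist, the following statements hold.
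\begin{enumerate}
\item For every $S>0$, the curve $[x^n]_{\tau_S}$ converges in law to $[\bar z]_S$.
\item The turnovers $A^n(T)$ are tight for every physical time $T$ if and only if a slow cluster can be reached from every cluster accessible from the initial law.
\item In that case $x^n$, in physical time, converges to the $x$-component of the PDP on the accessible slow clusters with generator
\begin{align*}
\mA_\infty f(x,c)=\frac1{\bar\alpha_c(x)}\Big(&\bar F_c(x)\cdot\nabla_xf(x,c)+\sum_{c'\ne c}\bar Q_{cc'}(x)\big[\mathsf Tf(x,c')-f(x,c)\big]\\
&+\sum_{r\notin\mC,\ \nu_r\in c}\ \sum_{c'}\bar\lambda_{r,c'}(x)\big[\mathsf Tf(x+\gamma_r,c')-f(x,c)\big]\Big).
\end{align*}
This PDP starts from the state in which $(\bar z,\bar c)$ first enters a slow cluster. The convergence holds for the finite-dimensional laws at positive times, and in law in $L^p([0,T])$ for all $T>0$ and $1\le p<\infty$.
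\end{enumerate}
\end{Theorem}

\begin{Remark}
The four regimes of \citet{cdmr} correspond to the four features of $\mA_\infty$: the switching rates $\bar Q$, the jumps $\gamma_r$, the averages $\Pi$ and the bursts $\mathsf T$. In general they are nested. A burst may pass through several clusters, each with its own averaged vector field and its own jumps. The theorem shows that nothing else occurs when the turnover is tight.

If the $\ell_r^n$ converge, and the $k_r^n$ and the coordinates of $\gamma_r^n$ are constants times powers of $n$, then the limits \eqref{eq:sub} and \eqref{eq:sub2} exist and no subsequence is needed. The limit is found by comparing finitely many exponents.

When the turnover diverges, part 1 still holds, but we make no claim in physical time. That case contains the long-time behavior of arbitrary ordinary differential equations.
\end{Remark}

\begin{Remark}
Unlike convergence in $L^p$, convergence of curves controls the range of the path. The theorem can therefore be localized. Suppose that the assumptions on the $\ell_r$ hold only on compact subsets of an open set, up to constant factors. If the limit, bursts included, stays in a compact subset on each bounded time interval, it suffices to modify the rates outside a large compact set. For positive switching rates, this removes the global boundedness which \citet{cdmr} needed for singular switching.
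\end{Remark}

\noindent{\bf Proof of Theorem \ref{thm:limits}:}

\step{Step 1: Limit of the scheme.}
Fix $h\le S$ with $2h<|\gamma_r|$ for all $r\notin\mC$. For large $n$, the set of small reactions in Section 4 is exactly $\mC$. Let $\omega^{h,n}$ be the polygon of the scheme for network $n$.

A step has finitely many outcomes. By \eqref{eq:sub} and Proposition \ref{prop:res}, their probabilities and displacements converge locally uniformly to continuous functions of $x$. The number of steps is fixed, so $\omega^{h,n}$ converges in law to the polygon $\omega^{h,\infty}$ of the following chain. From $(x,\nu)$, draw successively
\[
c\sim P_\nu(x),\qquad c'\sim(I-h\bar Q(x))^{-1}_{c\,\cdot},\qquad\mu\sim\Pi_{c'}(x),
\]
and apply part 2 of the scheme with the drift $F^\infty_\mu$, the rates $\hat k_r\ell_r$ and the jumps $\gamma_r$.

\step{Step 2: Identification of the limit curve.}
The averaged system satisfies Hypothesis \ref{hyp} with $a_c=1$ and some constant $\bar L$. Indeed, H1 is an average of the limits of the corresponding inequalities for the networks. Conditions H2 and H3 follow from the regularity of the functions \eqref{eq:char}.

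We embed the chain of Step 1 in continuous time, as in Section 4. Between Poisson points of rate $1/h$, the position is constant and the cluster evolves with generator $\bar Q(x)$. At each point we draw $\mu$ from $\Pi$, apply part 2 of the scheme, and draw the new cluster from $P$ at the new position.

If no reaction outside $\mC$ fires, the cluster does not change, because $P_{\mu c}=1$ for $\mu\in c$. The transition labelled $(r,c')$ has intensity exactly $\bar\lambda_{r,c'}(x)$. The moves $2hF_\mu^\infty$ occur at rate $\Pi_{c\mu}/(2h)$, so their compensator has speed $\bar F_c$. The embedded chain is thus a perturbed process for the averaged system, with a martingale defect satisfying $\E|\xi(S)|^2\le2hS$.

The two steps of the proof of Theorem \ref{thm:scheme} now give $\W(\omega^{h,\infty},[\bar z]_S)\le\bar C\sqrt h$, with $\bar C$ independent of $h$. Since Theorem \ref{thm:scheme} is uniform in $n$,
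\[
\limsup_n\W\big([x^n]_{\tau_S},[\bar z]_S\big)\le\big(6\theta e^{\theta S}\sqrt S+\bar C\big)\sqrt h.
\]
Letting $h\to0$ proves part 1.

\step{Step 3: Tightness of the turnover.}
The physical time $\tau^n_S$ is the time coordinate of the endpoint of $[x^n]_{\tau_S}$. It therefore converges in law to $\bar z^0(S)$. Since $\{A^n(T)>S\}=\{\tau_S^n<T\}$, the turnovers are tight for every $T$ if and only if $\bar z^0(S)\to\infty$ almost surely as $S\to\infty$.

The nonzero transition rates between clusters lie between two positive constants. If the graph condition holds, $\bar c$ spends an infinite time in slow clusters, and $\bar z^0(S)\to\infty$. Otherwise, with positive probability, $\bar c$ enters a closed set of bursting clusters and $\bar z^0$ stays bounded. This proves part 2.

\step{Step 4: Return to physical time.}
Let $s(t)=\inf\{s:\bar z^0(s)>t\}$ and $\bar x(t)=\bar z(s(t))$. This time change removes the visits to bursting clusters and divides the characteristics of a slow cluster by $\bar\alpha_c$. By the strong Markov property, $(\bar x(t),\bar c(s(t)))$ is the PDP with generator $\mA_\infty$.

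Its transition rates are bounded. So it has finitely many transitions on $[0,T]$, and almost surely none at a given time $t>0$. At any other positive time $t$, the limit curve has exactly one point with time coordinate $t$, namely $\bar x(t)$.

Fix $S$, and use the Skorohod representation theorem to make the convergence in part 1 almost sure. On the event $\{\bar z^0(S)>T\}$, for large $n$, all the points $x^n(t)$ with $t\le T$ lie on $[x^n]_{\tau_S}$. They are uniformly bounded. Every accumulation point of $x^n(t)$ lies on $[\bar z]_S$ and has time coordinate $t$. Hence $x^n(t)\to\bar x(t)$ at every $t\in(0,T]$ which is not a transition time, and $x^n\to\bar x$ in $L^p([0,T])$ by dominated convergence. The probability of this event tends to one as $S\to\infty$. This proves part 3. $\square$

\appendix
\section{Appendix}

{\it Proof of Theorem \ref{thm:stab}.}

Fix $S$ and a $1$-Lipschitz function $\Phi$ on curves, with values in $[0,1]$. For $0\le s\le S$, a curve $\omega$ and a discrete state $X$, set
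\[
u(s,\omega,X)=\E\,\Phi\big(\omega\oplus[z]_{\tau_s}\big),
\]
where the unperturbed process starts from the endpoint of $\omega$ and from $X$. By H1, its expected variation between $\tau_s$ and $\tau_{s'}$ is at most $|s-s'|$. So C2 gives
\begin{equation}\label{eq:lips}
|u(s,\omega,X)-u(s',\omega,X)|\le|s-s'|.
\end{equation}
Let $\Lambda\in[1,\infty]$ be the least constant such that
\begin{equation}\label{eq:lip}
|u(s,\omega,X)-u(s,\omega',X')|\le\Lambda e^{\theta s}\Big(\dd(\omega,\omega')+\sum_{j\in J}b_j|X_j-X_j'|\Big)
\end{equation}
for all $s\le S$, all curves, and all $X,X'$ \emph{with the same DNA state}. We bound $\Lambda$ by the sensitivity of $u$ to perturbations, and then bound this sensitivity by a constant plus a small multiple of $\Lambda$.

\step{Step 1: A martingale identity.}
Let $(x,X)$ be a perturbed process as in \eqref{eq:pert}, where $x_0$ is the endpoint of $\omega$. We allow $\xi(0)\ne0$. Let $y$ be the solution of
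\[
y(t)=x_0+\int_0^tF(y(t'),X(t'))\,dt'+\sum_r\gamma_r^CY_r(t),
\]
and put $\beta(t)=\sup_{[0,t]}|\xi|$. By H2 and Gronwall's lemma,
\begin{equation}\label{eq:B}
|x(t)-y(t)|\le B(t):=e^{LA(t)}\beta(t).
\end{equation}
The process $(y,X)$ has the flow and the jumps of the unperturbed system, but its intensities are evaluated at $x$ instead of $y$.

For $t\le\tau_s$, let
\[
U(t)=u\big(s-A(t),\,\omega\oplus[y]_t,\,X(t)\big),
\]
so that $U(0)=u(s,\omega,X_0)$ and $U(\tau_s)=\Phi(\omega\oplus[y]_{\tau_s})$. Let $\Delta_r(t)$ be the jump which $U$ would make if $r$ fired at time $t$. Conditioning the unperturbed process on its first jump shows that $u$ is absolutely continuous along the deterministic motion, with derivative $-\sum_i\sum_{r\in\mR_i}X_i\lambda_r(y)\Delta_r$. Consequently,
\begin{equation}\label{eq:mart}
U(t)-\int_0^tg\,dt'\ \text{ is a martingale on }[0,\tau_s],\qquad
g=\sum_i\sum_{r\in\mR_i}X_i\big(\lambda_r(x)-\lambda_r(y)\big)\Delta_r.
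\end{equation}
This martingale is bounded, because the total jump rate is at most a constant times $dA/dt$.

Let $G$ be the least constant such that
\begin{equation}\label{eq:G}
|\E U(\tau_s)-U(0)|\le Ge^{\theta s}\,\E\beta(\tau_s)
\end{equation}
for all $s\le S$, all $\omega$ and all perturbed processes. Every $\lambda_r$ is Lipschitz and $|\Delta_r|\le1$. Hence $|g|\,dt\le C'B\,dA$, with a constant $C'$ depending on the rates, and $G$ is finite.

\step{Step 2: $\Lambda\le\kappa(2+G)$.}
We first change the curve. Let $\omega'$ have endpoint $x_0'$, and let $\delta=\dd(\omega,\omega')$. The unperturbed process started at $x_0'$ is a perturbed process based at $x_0$, with the constant defect $x_0'-x_0$ of norm at most $\delta$. By C1, C3 and \eqref{eq:B}, the curves $\omega'\oplus[x]_{\tau_s}$ and $\omega\oplus[y]_{\tau_s}$ are within $e^{Ls}\delta$ of each other. With \eqref{eq:G}, we obtain
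\[
|u(s,\omega',X)-u(s,\omega,X)|\le(1+G)e^{\theta s}\delta.
\]

We next add one molecule of type $j\in J$. Start the unperturbed process from $X_0+e_j$. Mark the additional molecule, and mark the products of every reaction fired by a marked molecule. Write the discrete state as $X+X^*$, where $X^*$ is the marked part, and the turnover as $A+A^*$. By H4, the process $\kappa\sum_{j'}b_{j'}X^*_{j'}+A^*$ is a nonnegative supermartingale. Hence
\[
\E A^*(\infty)\le\kappa b_j.
\]
The rates and the drift are linear in the discrete state. So $(x,X)$ is a perturbed process whose defect is the displacement caused by the marked molecules. By H1, $\E\beta(\infty)\le\E A^*(\infty)\le\kappa b_j$.

Let $\tau'\le\tau_s$ be the time at which $A+A^*$ reaches $s$. Then $u(s,\omega,X_0+e_j)=\E\Phi(\omega\oplus[x]_{\tau'})$. By H1 again, $\E\Var(x;(\tau',\tau_s])\le\E A^*(\tau_s)\le\kappa b_j$. Combining this with \eqref{eq:B} and \eqref{eq:G} gives
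\[
|u(s,\omega,X_0+e_j)-u(s,\omega,X_0)|\le\big(1+e^{Ls}+Ge^{\theta s}\big)\kappa b_j.
\]
Changing molecules one at a time, we conclude that $\Lambda\le\kappa(2+G)$. In particular $\Lambda$ is finite.

\step{Step 3: The total effect of the switching reactions.}
We return to a general perturbed process. Set $\Lambda_t=\Lambda e^{\theta(s-A(t))}$, which is nonincreasing and at least one on $[0,\tau_s]$. Define
\[
\sigma=\tau_s\wedge\inf\Big\{t:B(t)>\frac1{4L|K|}\Big\},\qquad
dV=\sum_{r\text{ switching}}X_{\nu_r}\lambda_r(x)|\Delta_r|\,dt+\Lambda_t\,dA.
\]
Let $t<\sigma$. For a switching reaction, H3 gives
\[
|\lambda_r(x)-\lambda_r(y)|\le(e^{LB}-1)\lambda_r(x)\le2LB\lambda_r(x).
\]
For the other reactions, $|\Delta_r|\le\Lambda_tw_r$ by \eqref{eq:lip} and C2. By H2, they contribute at most $LB\Lambda_t\,dA$ to $|g|\,dt$. Therefore
\begin{equation}\label{eq:gV}
|g|\,dt\le2LB\,dV\le\frac{dV}{2|K|}\quad\text{on }[0,\sigma).
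\end{equation}

We claim that, for every stopping time $T_0\le\sigma$,
\begin{equation}\label{eq:key}
v:=\E\big[V(\sigma)-V(T_0)\mid\mF_{T_0}\big]\le8|K|\Big(1+\frac\Lambda\theta\Big)e^{\theta(s-A(T_0))}.
\end{equation}
Note that $v$ is finite, since the switching rates are bounded. Put $I=\Lambda_{T_0}/\theta$, so that $\int_{T_0}^\sigma\Lambda_t\,dA\le I$. By the definition of the intensities,
\begin{equation}\label{eq:v}
v\le I+\E\Big[\sum_T|U(T)-U(T-)|\ \Big|\ \mF_{T_0}\Big],
\end{equation}
where $T$ runs over the switching times in $(T_0,\sigma]$.

Fix $\nu\in K$, and let $T$ be one of the successive such times at which the DNA state leaves $\nu$. Let $T'$ be the next time at which it returns to $\nu$, or $\sigma$ if this comes first. By \eqref{eq:mart} and optional stopping,
\begin{equation}\label{eq:exc}
|U(T)-U(T-)|\le\E\Big[|U(T')-U(T-)|+\int_T^{T'}|g|\,dt\ \Big|\ \mF_T\Big].
\end{equation}

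Suppose that the DNA state at $T'$ is $\nu$. It is then the same as at $T-$, so \eqref{eq:lip} applies. Introduce the measure $d\rho=|F(y,X)|\,dt+\sum_rw_r\,dY_r$. From \eqref{eq:lips}, \eqref{eq:lip} and C2,
\[
|U(T')-U(T-)|\le A(T')-A(T)+\Lambda_{T'}\,\rho([T,T'])\le\int_{[T,T']}\Lambda_t\,(dA+d\rho).
\]
If the DNA state at $T'$ is not $\nu$, we use $|U(T')-U(T-)|\le1$. For the given $\nu$, this happens at most once.

For the given $\nu$, the intervals $[T,T']$ are disjoint subsets of $(T_0,\sigma]$. By H1, the compensator of $d\rho$ is at most $2\,dA$. We sum \eqref{eq:exc} over all exits from $\nu$, condition on $\mF_{T_0}$ and use \eqref{eq:gV}. These exits contribute at most
\[
1+3I+\frac v{2|K|}
\]
to \eqref{eq:v}, regardless of their number. Summing over $\nu$ gives $v\le I+|K|(1+3I)+v/2$. Hence $v\le2|K|+8|K|I$, which implies \eqref{eq:key}.

\step{Step 4: Conclusion.}
For $l\ge0$, let $T_l=\sigma\wedge\inf\{t:B(t)>l\}$. Since $B$ is nondecreasing,
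\[
\int_0^\sigma B\,dV=\int_0^\infty\mathbf 1_{T_l<\sigma}\,\big(V(\sigma)-V(T_l)\big)\,dl.
\]
We apply \eqref{eq:key} at each $T_l$. With the convention $B(0-)=\beta(0-)=0$, this gives
\[
\E\int_0^\sigma B\,dV\le8|K|\Big(1+\frac\Lambda\theta\Big)e^{\theta s}\,\E\int_{[0,\sigma]}e^{-\theta A}\,dB.
\]
Since $\theta\ge2L$,
\[
\int_{[0,\sigma]}e^{-\theta A}\,dB=\int_{[0,\sigma]}e^{-(\theta-L)A}\,(d\beta+L\beta\,dA)\le2\beta(\tau_s).
\]
Markov's inequality gives $\P(\sigma<\tau_s)\le4L|K|e^{Ls}\,\E\beta(\tau_s)$. By \eqref{eq:mart} and \eqref{eq:gV},
\[
|\E U(\tau_s)-U(0)|\le\P(\sigma<\tau_s)+2L\,\E\int_0^\sigma B\,dV\le36L|K|\Big(1+\frac\Lambda\theta\Big)e^{\theta s}\,\E\beta(\tau_s).
\]
Thus $G\le36L|K|(1+\Lambda/\theta)$. Step 2 and the choice $\theta=76\kappa L|K|$ now yield
\[
\Lambda\le38\kappa L|K|\Big(1+\frac\Lambda\theta\Big)=\frac{\theta+\Lambda}2.
\]
As $\Lambda$ is finite, $\Lambda\le\theta$, and so $G\le72L|K|$.

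Finally, take $s=S$ and let $\omega$ be the constant curve at $x_0$. By C1, \eqref{eq:B} and \eqref{eq:G},
\[
\big|\E\Phi([x]_{\tau_S})-\E\Phi([z]_{\tau_S})\big|\le\big(e^{LS}+Ge^{\theta S}\big)\E\beta(\tau_S)\le\theta e^{\theta S}\,\E\beta(\tau_S).
\]
Taking the supremum over $\Phi$ proves the theorem. $\square$

\begin{thebibliography}{99}\small

\bibitem[Ball et al.(2006)]{ball} Ball, K., Kurtz, T. G., Popovic, L., and Rempala, G. (2006). Asymptotic analysis of multiscale approximations to reaction networks. {\it Ann. Appl. Probab.}, 16:1925--1961.

\bibitem[Br\'ehier and Rakotonirina-Ricquebourg(2022)]{brehier} Br\'ehier, C.-E. and Rakotonirina-Ricquebourg, S. (2022). On asymptotic preserving schemes for a class of stochastic differential equations in averaging and diffusion approximation regimes. {\it Multiscale Model. Simul.}, 20:118--163.

\bibitem[Cai et al.(2006)]{cai} Cai, L., Friedman, N., and Xie, X. S. (2006). Stochastic protein expression in individual cells at the single molecule level. {\it Nature}, 440:358--362.

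\bibitem[Cao et al.(2005)]{cao} Cao, Y., Gillespie, D. T., and Petzold, L. R. (2005). The slow-scale stochastic simulation algorithm. {\it J. Chem. Phys.}, 122:014116.

\bibitem[Chebotarev and Agaev(2002)]{chebotarev} Chebotarev, P. and Agaev, R. (2002). Forest matrices around the Laplacian matrix. {\it Linear Algebra Appl.}, 356:253--274.

\bibitem[Chen and Jia(2019)]{chenjia} Chen, X. and Jia, C. (2019). Limit theorems for generalized density-dependent Markov chains and bursty stochastic gene regulatory networks. arXiv:1909.00038.

\bibitem[Crudu et al.(2012)]{cdmr} Crudu, A., Debussche, A., Muller, A., and Radulescu, O. (2012). Convergence of stochastic gene networks to hybrid piecewise deterministic processes. {\it Ann. Appl. Probab.}, 22:1822--1859. arXiv:1101.1431.

\bibitem[Crudu et al.(2009)]{cdr} Crudu, A., Debussche, A., and Radulescu, O. (2009). Hybrid stochastic simplifications for multiscale gene networks. {\it BMC Syst. Biol.}, 3:89.

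\bibitem[Davis(1993)]{davis} Davis, M. H. A. (1993). {\it Markov Models and Optimization}. Chapman and Hall.

\bibitem[Dudley(2002)]{dudley} Dudley, R. M. (2002). {\it Real Analysis and Probability}. Cambridge University Press.

\bibitem[E et al.(2007)]{elv} E, W., Liu, D., and Vanden-Eijnden, E. (2007). Nested stochastic simulation algorithms for chemical kinetic systems with multiple time scales. {\it J. Comput. Phys.}, 221:158--180.

\bibitem[Enger and Pfaffelhuber(2023)]{enger} Enger, T. and Pfaffelhuber, P. (2023). A unified framework for limit results in chemical reaction networks on multiple time-scales. {\it Electron. J. Probab.}, 28.

\bibitem[Freidlin and Koralov(2017)]{fk} Freidlin, M. and Koralov, L. (2017). Metastable distributions of Markov chains with rare transitions. {\it J. Stat. Phys.}, 167:1355--1375.

\bibitem[Ganguly et al.(2015)]{ganguly} Ganguly, A., Alt{\i}ntan, D., and Koeppl, H. (2015). Jump-diffusion approximation of stochastic reaction dynamics: error bounds and algorithms. {\it Multiscale Model. Simul.}, 13:1390--1419.

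\bibitem[Gillespie(1976)]{gillespie} Gillespie, D. T. (1976). A general method for numerically simulating the stochastic time evolution of coupled chemical reactions. {\it J. Comput. Phys.}, 22:403--434.

\bibitem[Hepp et al.(2015)]{hepp} Hepp, B., Gupta, A., and Khammash, M. (2015). Adaptive hybrid simulations for multiscale stochastic reaction networks. {\it J. Chem. Phys.}, 142:034118.

\bibitem[Huguet(2025)]{huguet} Huguet, B. N. (2025). Strong approximation and central limit theorems for multiscale stochastic gene networks. arXiv:2504.04768.

\bibitem[Jahnke and Kreim(2012)]{jahnke} Jahnke, T. and Kreim, M. (2012). Error bound for piecewise deterministic processes modeling stochastic reaction systems. {\it Multiscale Model. Simul.}, 10:1119--1147.

\bibitem[Kang and Kurtz(2013)]{kk} Kang, H.-W. and Kurtz, T. G. (2013). Separation of time-scales and model reduction for stochastic reaction networks. {\it Ann. Appl. Probab.}, 23:529--583.

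\bibitem[Kang et al.(2014)]{kkp} Kang, H.-W., Kurtz, T. G., and Popovic, L. (2014). Central limit theorems and diffusion approximations for multiscale Markov chain models. {\it Ann. Appl. Probab.}, 24:721--759.

\bibitem[Kepler and Elston(2001)]{kepler} Kepler, T. B. and Elston, T. C. (2001). Stochasticity in transcriptional regulation: origins, consequences, and mathematical representations. {\it Biophys. J.}, 81:3116--3136.

\bibitem[Kurtz(1991)]{kurtz91} Kurtz, T. G. (1991). Random time changes and convergence in distribution under the Meyer--Zheng conditions. {\it Ann. Probab.}, 19:1010--1034.

\bibitem[Landim and Xu(2016)]{landim} Landim, C. and Xu, T. (2016). Metastability of finite state Markov chains: a recursive procedure to identify slow variables for model reduction. {\it ALEA}, 13:725--751.

\bibitem[O'Cinneide(1993)]{ocinneide} O'Cinneide, C. A. (1993). Entrywise perturbation theory and error analysis for Markov chains. {\it Numer. Math.}, 65:109--120.

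\bibitem[Thiede et al.(2015)]{thiede} Thiede, E., Van Koten, B., and Weare, J. (2015). Sharp entrywise perturbation bounds for Markov chains. {\it SIAM J. Matrix Anal. Appl.}, 36:917--941.

\bibitem[Whitt(2002)]{whitt} Whitt, W. (2002). {\it Stochastic-Process Limits}. Springer.

\end{thebibliography}

\end{document}
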